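\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\la{\lambda}
\def\eps{\varepsilon}

\begin{document}

\title{Extendable drawings of complete graphs with linearly many blockers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52C30; Secondary: 52C10, 05C10, 05D40}
\keywords{Blocking number, pseudolinear drawing, allowable sequence}

\begin{abstract}
We consider drawings of the complete graph $K_n$ whose edges extend to an arrangement of pseudolines. We prove that for every $n$ there is such a drawing in which $O(n)$ points, none of them a vertex, meet all the edges. This disproves a conjecture stated by P\'or and Wood, following a suggestion of Langerman.
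\end{abstract}

\maketitle

\section{Main result}

How many points are needed to hide $n$ points in general position from each other? The question makes sense for curved edges too, and the answer depends on how much of the geometry of straight lines is kept.

\begin{definition}
A set of points \emph{blocks} a drawing of a graph in the plane if it contains no vertex and meets every edge. A drawing is \emph{simple} if any two edges have at most one common point, which is a common end or a proper crossing. Many edges may cross at one point.
\end{definition}

Let $b(n)$ be the least size of a set blocking some straight-line drawing of $K_n$. The problem of estimating $b(n)$ was raised by Matou\v sek \cite{Ma}, among others. The Blocking Conjecture \cite[Conjecture 3]{PW} asserts that $b(n)/n\to\infty$, and Pinchasi conjectured that $b(n)=\Omega(n\log n)$ (see \cite[\S 2]{PW}). Linear lower bounds are proved in \cite{Ma,DPT,So}, and a construction of Pach \cite{Pa} gives $b(n)\leq ne^{O(\sqrt{\log n})}$. On the other hand, $K_n$ has a simple drawing blocked by $2n-3$ points \cite[\S 3]{PW}. Langerman proposed to consider the following intermediate class.

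\begin{definition}
A drawing is \emph{extendable}, or \emph{pseudolinear}, if each edge is contained in a simple unbounded curve so that the curves of any two edges meet at most once.
\end{definition}

The drawing with $2n-3$ blockers is not extendable. P\'or and Wood \cite[\S 3]{PW} conjectured that extendable simple drawings of $K_n$ need a superlinear number of blockers. The best upper bound for this class that we know of in the literature is the one coming from straight lines. We show that the conjecture is false.

\begin{theorem}\label{thm:main}
There is a constant $C_0$ such that for every $n$ some extendable simple drawing of $K_n$ is blocked by at most $C_0n$ points.
\end{theorem}

The order of growth is optimal, since a point blocks at most $n/2$ edges of a simple drawing. Our constant is very large. The vertices and the blockers together form a generalized configuration of points, that is, an acyclic oriented matroid of rank three. Thus no argument valid for all such configurations can give a superlinear lower bound for $b(n)$. We make no claim about straight-line drawings.

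The proof takes place in the dual picture, where points become graphs of functions of a time $t$. We construct blue and red graphs, called \emph{tracks}, which are allowed to cross each other many times. Between any two blue tracks runs a red one, and apart from this no blue track comes close to two other tracks at once. In section \ref{s:tracks} we show that such a system can be rerouted, at the cost of one more red curve per blue track, so that all repeated crossings disappear. In section \ref{s:construction} we obtain the tracks from straight lines by random perturbations at smaller and smaller scales. The difficulty is that the number of scales is unbounded, so we cannot lose even a small constant factor in the density of tracks at each of them. For this reason every step displaces all tracks of one colour according to \emph{exactly} the same law, and all geometric conditions are enforced through correlations. In section \ref{s:outcomes} we choose outcomes which follow the expectation at all places and times.

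\section{Preliminaries}

\subsection{Allowable sequences}

An \emph{allowable sequence} is a sequence of linear orders of a finite set, each obtained from the previous one by reversing a block of consecutive elements, in which every pair changes its order exactly once. By a theorem of Goodman and Pollack \cite{GP} (see also \cite[Chapter 6]{OM}), every allowable sequence is realized by a generalized configuration. This means that its elements can be represented by distinct points of the plane, and the reversed blocks by the members of an arrangement of pseudolines, so that each pseudoline contains exactly the points of its block, in the order of the block.

\begin{lemma}\label{lem:sequence}
Consider a sequence of linear orders of $n$ blue and $r$ red elements. Suppose that each step either transposes two adjacent elements, not both blue, or reverses three consecutive elements coloured blue, red, blue. Suppose that every pair containing a blue element changes its order exactly once. Then some extendable simple drawing of $K_n$ is blocked by $r$ points.
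\end{lemma}

\begin{proof}
If two red elements are transposed twice, delete these two steps and exchange the names of the two elements in between. They are adjacent at both moments, so in between every blue element passes both of them or neither. Hence the assumptions are preserved, and we may suppose that every red pair is transposed at most once. Two red elements which are never transposed are not separated by a blue one in the last order. So further red transpositions complete the sequence to an allowable one. In a realization, the pseudoline through two blue points contains exactly one more point, which is red and lies between them. The arcs joining the blue points form the required drawing.
\end{proof}

\subsection{Couplings}

The next lemma removes an unlikely event without changing any marginal distribution. It is an application of the duality for measures with given marginals (cf.\ \cite{St}).

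\begin{lemma}\label{lem:coupling}
Let $\xi_1,\ldots,\xi_R$ be independent random variables with values in compact metric spaces and let $\mathcal G$ be a closed subset of the product. Suppose that whenever one variable is fixed at any value, the probability of the complement of $\mathcal G$ is at most $1/(2R)$. Then there is a probability measure on $\mathcal G$ whose marginals are the laws of the $\xi_i$.
\end{lemma}

\begin{proof}
The tuples of marginals of probability measures on $\mathcal G$ form a weakly compact convex set. By the Hahn--Banach theorem it is enough to show that for continuous functions $f_i$ with $\E f_i(\xi_i)=0$ the sum $\sum f_i$ is non-negative somewhere on $\mathcal G$. Let $D\geq0$ be the largest value taken by any of them, say by $f_1$, and fix $\xi_1$ at a point where it is taken. The integral of $\sum_{i>1}f_i$ over the complement of $\mathcal G$ is at most $D/2$, so its integral over $\mathcal G$ is at least $-D/2$. Since $\mathcal G$ has probability at least $1/2$, it contains a point where $f_1=D$ and $\sum_{i>1}f_i\geq -D$.
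\end{proof}

We also use two standard tail bounds \cite[Chapter 2]{BLM}. If $S$ is a sum of independent variables with values in $[0,q]$ and $q,h\geq1$, then by Bernstein's inequality $|S-\E S|\leq Cqh\sqrt{1+\E S}$ with probability at least $1-2e^{-h}$, where $C$ is an absolute constant. If $S$ is a sum of $r$ independent variables with mean zero and values in $[-1,1]$, then by Hoeffding's inequality $|S|\leq h$ with probability at least $1-2e^{-h^2/(2r)}$.

\section{Track systems}\label{s:tracks}

A \emph{track} is a continuous piecewise linear function $x\colon\R\to\R$ with a colour, blue or red, and a real \emph{label} $\la_x$. The \emph{span} of a finite set of tracks is the largest difference of their labels. Its \emph{diameter} at time $t$ is the largest difference of their values at $t$. Tracks \emph{meet} at $t$ if these values are equal.

\begin{definition}\label{def:system}
A finite family of tracks is a \emph{track system} if for some $\kappa>0$ the following hold.
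\begin{enumerate}[(T1)]
\item Any two tracks $x,y$, not both red, have different labels, say $\la_x<\la_y$, and meet finitely many times. We have $x>y$ near $-\infty$, $x<y$ near $+\infty$, and $|x-y|\leq\kappa/(\la_y-\la_x)$ between their first and last meetings.
\item To each blue pair $x,y$, of span $g$, there is assigned a red track $z$, its \emph{guard}, with $|\la_z-\frac12(\la_x+\la_y)|\leq g/100$. It lies strictly between $x$ and $y$ whenever they do not meet. We call $\{x,z,y\}$ a \emph{team}.
\item Three tracks of span $s$, which are not all red and do not form a team, have diameter greater than $1000\kappa/s$ at all times.
\end{enumerate}
\end{definition}

Note that if two members of a team meet, then all three do. An \emph{encounter} is either a team or a pair, consisting of a red and a blue track, which is not contained in a team. The \emph{interval} $I_e$ of an encounter $e$ is the closed interval between its first and last meetings. If $e$ has span $s$, then its diameter on $I_e$ is at most $\kappa/s$. Two encounters share at most one track, since otherwise three blue tracks would meet. By (T3), the tracks through a meeting point on a blue track form an encounter.

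\begin{lemma}\label{lem:nesting}
Let $e\neq e'$ be encounters with a common track and with spans $s\leq s'$. If $I_e\cap I_{e'}\neq\emptyset$, then $s<s'/100$ and $e$ has no meeting in $I_{e'}$.
\end{lemma}

\begin{proof}
Take the common track and one more track from each encounter. These three are not all red, do not form a team and have span at most $2s'$. If either assertion fails, then at some time their diameter is at most $101\kappa/s'$, contrary to (T3).
\end{proof}

\begin{proposition}\label{prop:routing}
If there is a track system with $n$ blue and $r$ red tracks, then some extendable simple drawing of $K_n$ is blocked by $n+r$ points.
\end{proposition}

\begin{proof}
We let labelled \emph{wires} travel along the tracks. At each time a red track carries one red wire. A blue track carries one blue wire and one red wire, the latter marked as \emph{upper} or \emph{lower}. We call these data the \emph{load} of the track. At first the loads do not depend on time, each wire has the label of its track, and all marks are upper.

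We process the encounters in order of non-decreasing span. Processing $e$ changes only the loads of its own tracks, only on $I_e$, and creates discontinuities of these loads only at the meetings of $e$. By \ref{lem:nesting}, when we come to $e$ the loads of its tracks are therefore constant on a neighbourhood of $I_e$. The rules are as follows.

(a) Let $e=\{x,z,y\}$ be a team with $\la_x<\la_y$. On $I_e$ the load of $x$ is sent along $\min(x,y)$ and the load of $y$ along $\max(x,y)$. The load of $z$ stays where it is. Thus the three loads reverse their vertical order at the first meeting and keep it at all other meetings.

(b) Let $e=\{z,x\}$ with $z$ red and $x$ blue. We assume $\la_z<\la_x$; the other case is the mirror image. Let $P$ be the wire on $z$ and $Q$ the red wire on $x$. If $Q$ is lower, then on $I_e$ we send $P$ along $\max(x,z)$ and $Q$ along $\min(x,z)$. If $Q$ is upper, we do the opposite. While it is on $x$, the wire following the maximum is marked upper and the one following the minimum is marked lower. The blue wire stays on $x$. Thus $P$ passes below the blue wire at the last meeting in the first case, and at the first meeting in the second case, while $Q$ never changes its side.

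In both rules the wires move continuously. We claim that at every stage a wire carried by $x$ at time $t$ has label within $2s^*$ of $\la_x$. Here $s^*$ is the largest span of a processed encounter $e\ni x$ with $t\in I_e$, and $s^*=0$ if there is none. Indeed, suppose we process an encounter $e$ of span $s$. By induction and \ref{lem:nesting}, on $I_e$ the wires of $e$ have labels within $s/50$ of the labels of their tracks. Afterwards the difference is at most $s+s/50$.

Now consider the final routes. Away from meetings, order the wires by height, using the marks on blue tracks and breaking ties between red tracks arbitrarily. A pair containing a blue wire can change its order only at a meeting of some encounter $e$. By \ref{lem:nesting}, encounters processed after $e$ do not alter the loads of its tracks near this meeting. So the change is one of those described in (a) and (b). By the estimate $s/50$ above, the two wires have different labels, and the one with the smaller label passes from above to below. Hence every such pair changes its order at most once. Near $\pm\infty$ all wires are on their original tracks, so by (T1) the pair changes its order exactly once if the labels are different. Each blue wire and the red wire with the same label are adjacent at the end, and we transpose them there.

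All changes except those in (a) are products of adjacent transpositions involving a red wire. In (a) we first move the red wires of the two outer loads across, if they lie between the two blue wires. Then we reverse the three consecutive wires blue, red, blue, and finish with transpositions. Now \ref{lem:sequence} applies.
\end{proof}

\section{Construction of the tracks}\label{s:construction}

Let $L$ be a sufficiently large integer, independent of $n$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, independent of $L$ and $n$. Put
$$B=L^6,\qquad \eta=B^{-30},\qquad M=B^{600},\qquad N=Mn,\qquad K=\lceil\log B\rceil^3,$$
and for $k\geq0$ put
$$a_k=B^{-k},\qquad \gamma_k=\eta/a_k,\qquad \tau_k=a_k/\gamma_k,\qquad \rho_k=a_k/L^5=La_{k+1}.$$
The numbers $a_k$, $\gamma_k$ and $\tau_k$ are the amplitude, the speed and the time scale of the perturbations of level $k$. We start with the blue tracks $t\mapsto\la t$, where $\la=M-\frac12,2M-\frac12,\ldots,N-\frac12$, and the red tracks $t\mapsto \la t+m$, where $\la=0,1,\ldots,N$ and $m\in\Z$. The label of a track is its initial slope. All but $O(N)$ red tracks will be discarded at the end.

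\subsection{Passes}

We perform the levels $k=0,1,\ldots,k_*$, where $k_*$ is such that $\gamma_{k_*-8}\geq N$. Level $k$ consists of nine \emph{passes}. Writing $a=a_k$, their \emph{amplitudes} are
$$a,\ a,\ a,\ a,\ a/L,\ a/L^2,\ a/L^3,\ a/L^4,\ a/L^5.$$
The \emph{cells} of an odd pass are the intervals $[j\tau_k,(j+1)\tau_k]$, $j\in\Z$. The cells of an even pass are their translates by $\tau_k/2$. The \emph{plateau} of a cell consists of its middle three quarters. Of two consecutive passes of a level, at least one has a plateau containing any given interval of length at most $\tau_k/4$. Let $\psi$ equal $1$ on the plateaus and $0$ at the ends of the cells, and be linear in between. Let $\chi_k$ equal $1$ at the midpoints and $0$ at the ends of the cells of the ninth pass, and be linear in between.

A blue pair $x,y$ with $g=\la_y-\la_x>0$ becomes \emph{active} at the beginning of the level $k$ for which
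$$B^{39}\leq ga_k<B^{40},$$
and remains active afterwards. At this moment we attach to it the function $\delta=y-x$. This function will be changed only in ninth passes. In a pass of amplitude $A$, an active pair is \emph{bound} on a cell if $|\delta|\leq 1000A$ somewhere on this cell.

In each pass and on each cell the tracks are divided into \emph{groups}. A bound pair forms a group together with its guard, if it already has one, or with its four candidates, if the guard is being chosen on this cell. Every other track is a group by itself. We prove in \ref{cor:disjoint} that the groups are disjoint. Each group has its own random variable, which determines the displacement of its members on the cell.

\begin{construction}\label{con:passes}
\emph{Passes 1 and 2.} The members of a group are displaced by $U\psi$, where $U$ has density $\varphi_a/a$. Here and below $\varphi_w(u)=\max(0,1-|u|/w)$.

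\emph{Passes 3 and 4.} Let $\Lambda(\theta)=\theta$ on $[-1,1]$ and $\Lambda(\theta+2)=-\Lambda(\theta)$. The members of a group, except for candidates, are displaced by $a\Lambda(\Theta)\psi$, where $\Theta$ is uniform on $\R/4\Z$.

A pair $x,y$ which became active at this level gets its guard as follows. The set $J=\{|\delta|\leq a/L\}$ is an interval of length at most $4a/(Lg)$, by \ref{lem:regular}(i) below. Fix a cell of pass 3 or 4 whose plateau contains $J$, and a point $t_0\in J$. Just before this pass choose four red \emph{candidates} $z$ with labels within $B^3/a$ of $\frac12(\la_x+\la_y)$. We require that $\Delta_z=z-\frac12(x+y)$ has its value at $t_0$ in $[a/10,a/5]$ for two of them and in $[-a/5,-a/10]$ for the other two. Candidates exist by \ref{lem:density}. Let $\bar\Delta_z$ be the continuous function which equals $\Delta_z$ on $J$ and is constant on both sides of $J$. In each of the two couples displace one candidate by $a\Lambda(\Theta-\bar\Delta_z/a)\psi$ and the other by $a\Lambda(\Theta+\bar\Delta_z/a)\psi$.

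We will see in the proof of \ref{lem:regular} that $\bar\Delta_z$ varies by at most $B^{-36}a$. So the four shifts of $\Theta$ have constant signs and are smaller than $1/2$. Take a unit interval with integer ends containing $\Theta$, and the maximal interval of linearity of $\Lambda$ containing it. Two of the shifts point towards the middle of the latter interval, and for one of them the displacement on $J$ equals $a\Lambda(\Theta)-\Delta_z$. After the pass this candidate coincides with $\frac12(x+y)$ on $J$. We declare it the guard.

\emph{Passes 5--8.} The members of a group are displaced by $U\psi$, where $U$ is uniform on $[-A,A]$ and $A$ is the amplitude.

\emph{Pass 9.} The variable of a group is a uniform sign $\eps$. Red tracks do not move. A single blue track is displaced by $\eps\rho_k\chi_k$. In a bound pair $y$ is displaced by $\eps\rho_k\chi_k$ and $x$ by $-\eps\rho_k\chi_k$, and we add $2\eps\rho_k\chi_k$ to $\delta$.
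\end{construction}

The following property is immediate, whatever the joint distribution of the variables of different groups.
\begin{equation}\label{eq:law}
\text{In each pass and at each time, the displacements of all tracks of one colour have the same law.}
\end{equation}
Note also that a pass of amplitude $A$ and all later passes together move a track by at most $5A$. If the pass is one of the passes 5--9, they move it by at most $2A$.

\subsection{Basic properties}

\begin{lemma}\label{lem:regular}
At any stage of level $k$ every track $x$ has the following properties.
\begin{enumerate}[(i)]
\item $|x'-\la_x|\leq CB^3/a_k$, and $|x'-\la_x|\leq C\gamma_k$ if $x$ is blue.
\item $|x(t)-x(t')-\la_x(t-t')|\leq C(\gamma_m|t-t'|+a_{m+1})$ for all $m\geq0$ and all $t,t'$.
\item On each cell, $x$ is within $O(a_{k+1})$ of a piecewise linear function with $O(1)$ pieces.
\end{enumerate}
\end{lemma}

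\begin{proof}
Split the displacement of a candidate into a main part, in which $\bar\Delta_z$ is replaced by $\Delta_z(t_0)$, and a correction. All other displacements count as main parts. The main parts of level $j$ have size at most $a_j$ and slope $O(\gamma_j)$. On $J$ a correction has slope $\pm\Delta_z'$. So a pass of level $j$ replaces a bound $v$ for $|x'-\la_x|$ by at most $2v+O(B^3/a_j)$, and (i) follows by induction.

Consequently $\bar\Delta_z$ varies by at most $B^3/g\leq B^{-36}a_j$. A correction of level $j$ has size at most $B^{-36}a_j=a_{j+36}$ and slope at most $B^4/a_j=\gamma_{j+34}$. To obtain (ii), estimate the terms of slope $O(\gamma_m)$ by their slopes and the others by their sizes. On a cell of level $k$ the main parts of the earlier levels vary by $O(\gamma_{k-1}\tau_k)=O(a_{k+1})$. The corrections vary by at most $\sum_j\min(2a_{j+36},\gamma_{j+34}\tau_k)=O(a_{k+1})$. This gives (iii).
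\end{proof}

\begin{lemma}\label{lem:team}
Let $x,y$ be an active pair. At all stages and all times
$$|y-x-\delta|\leq|\delta|/50\quad\text{and, once the guard $z$ is chosen,}\quad |z-\tfrac12(x+y)|\leq|\delta|/20.$$
If in a pass of amplitude $A$ the pair is not bound on a cell containing $t$, then $|\delta(t)|\geq990A$ at all later stages.
\end{lemma}

\begin{proof}
The last assertion holds because $\delta(t)$ changes afterwards by at most $10A$. Initially $y-x-\delta=0$. When the guard has just been chosen, at level $k$, the function $z-\frac12(x+y)$ vanishes on $J$ and has slope $O(B^3/a_k)$, while $\delta'\geq g/2$. So it is bounded by $|\delta|/100$. Outside $J$ we have $|\delta|\geq a_k/L$, and later $\delta$ changes by at most $4\rho_k$.

Subsequent passes in which the pair is bound at $t$ change neither of the two functions at $t$. If $A$ is the amplitude of the first pass in which it is not, then from this pass on each of them changes by at most $10A\leq|\delta(t)|/99$.
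\end{proof}

In particular any two members of a team are at distance at least $|\delta|/3$.

\subsection{Forbidden outcomes}

Consider one of the passes 5--8 of level $l$, of amplitude $A$, and one of its cells. Call two tracks \emph{linked} if they are in the same group, or if before the pass they come within $a_l$ of each other on the cell and one of the following holds:
\begin{itemize}
\item one of them is blue and their span is at most $B^{11}\gamma_l$;
\item both are blue and their span is at most $B^{295}\gamma_l$.
\end{itemize}
The connected components of this relation are called \emph{clusters}. For a bound team and for $l\leq m\leq l+150$, let $E_m$ be the set of points $t$ of the plateau such that
\begin{equation}\label{eq:E}
\Big|\delta(t)+2\sum_{j=l}^m\eps_j\rho_j\chi_j(t)\Big|\leq10\rho_{m+1}
\end{equation}
for some signs $\eps_j$. This set is known before the pass, and it will contain all future meetings of the team on the plateau. In each cluster we forbid the following events.
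\begin{enumerate}[(F1)]
\item After the pass, three tracks from three different groups have diameter less than $10A/L$ at some point of the plateau.
\item After the pass, a member $x$ of a bound team and a track $v$ outside this team are at distance less than $10A/L$ at some point of $E_m$. This is forbidden only for \emph{thin} triples $(x,v,m)$, that is, those for which the $10A/L$-neighbourhood of the set $(x-v)(E_m)$, computed before the pass, meets $[-2A,2A]$ in measure at most $A/\sqrt L$.
\end{enumerate}

\begin{lemma}\label{lem:separation}
Let $c\in\{8,150\}$ and $k\geq 0$. Suppose that level $k+c$ has been completed and no forbidden event has occurred. Consider three tracks of span at most $B^{2c-5}\gamma_k$, not all red if $c=8$ and all blue if $c=150$. If at the current stage their diameter at some time $t$ is at most $\rho_{k+c+1}$, then they form a team.
\end{lemma}

\begin{proof}
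Call a pass \emph{relevant} if it is one of the passes 5--8 of the levels $k,\ldots,k+4$ and $t$ lies on one of its plateaus. In a relevant pass of amplitude $A$ the three tracks belong to one cluster, and just after it their diameter at $t$ is at most $\rho_{k+c+1}+4A/L<10A/L$. Apply (F1) to a relevant pass of level $k$. It shows that two of the tracks belong to a team formed at level $k$ or earlier. Let $x$ be one of them, and suppose that the third track $v$ is outside this team.

By \ref{lem:team} we now have $|\delta(t)|\leq3\rho_{k+c+1}$, so the team was bound at $t$ in all passes of the levels $k,\ldots,k+c$. After level $m$ the value $\delta(t)$ changed by at most $4\rho_{m+1}$. Hence $t\in E_m$ in each relevant pass of level $l$, for all $l\leq m\leq k+c$. To contradict (F2) it remains to find a thin triple.

Put $h=|\la_x-\la_v|$. For a relevant pass of level $l$ and amplitude $A$, call $m$ \emph{suitable} if
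$$m=l\ \text{ and }\ A/h\geq L^{-5}\tau_l,\qquad\text{or}\qquad m>l\ \text{ and }\ L^{-5}\tau_m\leq A/h\leq\tau_m,$$
where $A/0=\infty$. Since $A/h\geq a_{k+5}/(B^{2c-5}\gamma_k)=\tau_{k+c}$, a suitable $m$ is at most $k+c$.

We have $\tau_{m+1}=L^{-12}\tau_m$. So on the logarithmic scale to base $L$ the closed intervals $[L^{-5}\tau_m,\tau_m]$ have length $5$ and are separated by open gaps of length $7$. Two consecutive levels contain four relevant passes whose amplitudes, on this scale, decrease in steps of at most $5$ and in total by at least $7$. Hence one of these passes has a suitable $m$. Apply this to the levels $k,k+1$ and to the levels $k+3,k+4$. The two amplitudes obtained differ by a factor at least $L^9$, so the two values of $m$ are different. Put $\sigma_m=\rho_m/\tau_m$, so that $\sigma_{m+1}=B\sigma_m$, and let $g$ be the span of the team. We can thus fix a relevant pass with a suitable $m$ for which $g\notin[2\sigma_m,6\sigma_m]$.

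Each of the $O(1)$ functions in \eqref{eq:E} is piecewise linear with breakpoints in $\frac18\tau_m\Z$. Its slope differs from $g\pm4\sigma_m$ by at most $(g+\sigma_m)/10$, so it has absolute value at least $\sigma_m$. Therefore, inside any interval of length $O(\tau_m)$, the set $E_m$ is covered by $O(1)$ intervals of length $O(\tau_m/B)$.

The times in the cell at which $|x-v|\leq3A$ lie in an interval of length $O(\tau_m)$. This is clear if $m=l$. If $m>l$, then $h\geq L\gamma_l$, and it follows from \ref{lem:regular}(ii) because $A/h\leq\tau_m$. By \ref{lem:regular}(ii) again, the image under $x-v$ of each covering interval has length
$$O\big((h+\gamma_l)\tau_m/B+a_{l+1}\big)=O(A/L).$$
So $(x,v,m)$ is thin.
\end{proof}

\begin{corollary}\label{cor:disjoint}
If no forbidden event has occurred so far, then in the next pass the groups on each cell are disjoint.
\end{corollary}

\begin{proof}
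Let $l$ be the level. If there is an active pair, then $Ma_l<B^{40}$, so $l>560$. The group of a bound pair has span at most $B^{70}\gamma_l$ and diameter $O(B^{70}a_l)$ throughout the cell. If two such groups intersect, they contain three blue tracks of span at most $2B^{70}\gamma_l$ and diameter $O(B^{70}a_l)$. This contradicts \ref{lem:separation} with $c=150$ and $k=l-223$, for which $B^{295}\gamma_k=B^{72}\gamma_l$ and $\rho_{k+151}=LB^{71}a_l$.
\end{proof}

\section{Choice of the outcomes}\label{s:outcomes}

Put $p=1$ for the red colour and $p=1/M$ for the blue one. A \emph{test} of level $k$ consists of a colour, an interval $W\subseteq[0,N]$, a time $t$, a height $u$ and a width $w\in[a_{k+1},a_k]$. For a test put
$$Z=\sum_x\varphi_w(x(t)-u),\qquad X=1+p|W|w,$$
where the sum is over the tracks of the given colour with $\la_x\in W$. Let $\bar Z$ be the expected value of $Z$ after a pass, given the tracks before it. It does not depend on the correlations between groups.

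The \emph{blocks} of a pass are its clusters for passes 5--8 and its groups for the other passes. Put $q=6$ for passes 1--4 and $q=K^3$ for passes 5--9. We call the outcome of a pass \emph{regular} if no forbidden event occurs and every test of its level satisfies
\begin{equation}\label{eq:round}
|Z-\bar Z|\leq C_1q\log B\,\sqrt{1+\bar Z}+X^{2/3}.
\end{equation}
The absolute constant $C_1$ is fixed in the proof of \ref{lem:rounding}. We show by induction that all passes can be performed with regular outcomes. In the next three lemmas we assume that all passes performed so far had regular outcomes.

We say that the \emph{error} at $(t,w)$ is at most $e$ if, for all $W$ and $u$, we have $Z\leq p|W|w+eX^{2/3}$ for both colours and $Z\geq|W|w-eX^{2/3}$ for the red colour.

\begin{lemma}\label{lem:density}
\begin{enumerate}[(i)]
\item At the beginning of level $k$ the error at $(t,a_k)$ is at most $L^{1/6}$ for all $t$.
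\item The candidates required in passes 3 and 4 exist.
\item At any stage after pass 4 of level $k$, and at any time, an interval of length $a_k/L$ contains the values of at most $K$ tracks of one colour with labels in a given interval of length $1/(pa_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ assertion (i) holds because $\sum_{m\in\Z}\varphi_1(u+m)=1$. Assume it for $k$ and write $a=a_k$. By \eqref{eq:law}, $\bar Z$ is an average over $u$ of the values of $Z$ before the pass. So by \eqref{eq:round} a pass replaces an error $e$ by at most
\begin{equation}\label{eq:error}
e+C_1q\log B\,\sqrt{1+e}+1.
\end{equation}
In particular, after pass 1 the error at $(t,a)$ is at most $2L^{1/6}$.

Fix $t$ and $w\in[a/B,a/\sqrt L]$. In one of the passes 1 and 2 we have $\psi(t)=1$. For this pass, indicating the width and the height in the notation,
$$\bar Z_w(u)=\frac1a\int\varphi_w(u')Z_a(u+u')\,du'.$$
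Since $\int\varphi_w=w$ and $X_a\leq(a/w)X_w$, the expected values have error at most $2L^{1/6}(w/a)^{1/3}\leq2$. By \eqref{eq:error}, the error at $(t,w)$ is $O(\log^2B)$ after each of the passes 2, 3, 4, and it is $O(K^6\log^2B)\leq L^{1/6}$ after pass 9. Taking $w=a/B$ gives (i) for $k+1$.

For (ii) take $w=a/B$ and $|W|=2B^3/a$; then $Z\geq B^2$ for the red colour at every height. For (iii) take $w=a/\sqrt L$ just after pass 4. Then $Z=O(\log^2B)$, and later the tracks move by at most $2a/L$.
\end{proof}

\begin{lemma}\label{lem:clusters}
In each of the passes 5--8 of level $k$, a cluster has at most $K^3$ tracks, span at most $B^{296}\gamma_k$ and diameter at most $B^{296}a_k$ on its cell. The variables of its groups have a joint distribution, with the prescribed marginals, under which no forbidden event occurs.
\end{lemma}

\begin{proof}
No two red tracks are linked. So a cluster with more than $K$ blue tracks contains $K+1$ of them connected by at most $2K$ links. These have span at most $2KB^{295}\gamma_k$ and, by \ref{lem:regular}(ii), diameter $O(KB^{295}a_k)$. If $k\geq296$, this contradicts \ref{lem:density}(iii) for level $k-296$. If $k<296$, the span is less than $M$, which is also impossible.

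Similarly, apart from a guard in its own group, a blue track is linked to at most $K$ red tracks. For $k\geq12$ this follows from \ref{lem:density}(iii) for level $k-12$. For $k<12$ there are no such links, as $B^{11}\gamma_k<1/2$. This proves the first assertion.

Let the variables be independent and fix one of them. For three tracks as in (F1), consider the two differences of their values before the pass, as a point of $\R^2$. By \ref{lem:regular}(iii), on the plateau this point stays within $O(a_{k+1})$ of $O(1)$ segments. So (F1) forces the two differences of the variables into a subset of $[-2A,2A]^2$ of area $O(A^2/L)$. Their joint density is at most $(2A)^{-2}$, so the probability is $O(1/L)$. For a thin triple the difference of the two variables has density at most $1/(2A)$, so (F2) has probability at most $L^{-1/2}$. There are $O(K^9)$ forbidden events, all open, and at most $K^3$ variables. Thus \ref{lem:coupling} applies.
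\end{proof}

\begin{lemma}\label{lem:rounding}
The next pass has a regular outcome.
\end{lemma}

\begin{proof}
The pass is well defined by \ref{cor:disjoint} and \ref{lem:density}(ii). Its cells can be treated separately. Fix a cell of level $k$, with left end $t_0$, and write $a=a_k$, $\tau=\tau_k$ and $G=B^{700}/a$. We regard each block as one random variable with values in a compact space. For clusters we use the distribution from \ref{lem:clusters}, on the set of outcomes which are not forbidden.

Represent a track $x$ by the point $(\la_x\tau,x(t_0))\in\R^2$ and a block by the point of one of its tracks. Put $\ell_0=1$, $R_j=2^jB$ and $\ell_{j+1}=R_j\ell_j$. Take nested partitions of the plane into \emph{$j$-squares} of side $\ell_jG\tau$. For a square $S$ let $Z_S$ and $\bar Z_S$ be the contributions to $Z$ and $\bar Z$ of the blocks represented in $S$. We need three observations.

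(1) The points of the tracks of one block are much closer to each other than $G\tau$. On the cell $x(t)=x(t_0)+\la_x(t-t_0)+O(a)$, for all outcomes. So the tracks which can contribute to a given test lie within $O(a)$ of a segment whose slope is in $[-1,0]$ and whose horizontal extent is $|W|\tau$. Hence only $O(1+|W|/(\ell_jG))$ of the $j$-squares can contribute, and only $O(R_j)$ of those inside one $(j+1)$-square.

(2) We have $pGw\geq B^{99}$. By \ref{lem:density}(i), the blocks of a $j$-square contain $(B\ell_j)^{O(1)}$ tracks, and $Z_S\leq B^2pGw$ for a $0$-square $S$.

(3) For a $j$-square $S$ there is a family of $(B\ell_j)^{O(1)}$ tests with the following property. For every test there is one in the family, with the same colour and with width within a factor $2$, such that the two values of $Z_S$ differ by at most $1$ for all outcomes. Indeed, $W$ selects one of $(B\ell_j)^{O(1)}$ sets of tracks. Let $\la_0$ be one of the labels occurring in $S$. The parameters $(t-t_0)/\tau$, $(u-\la_0(t-t_0))/a$ and $w/a$ need only range over intervals of length $(B\ell_j)^{O(1)}$. By \ref{lem:regular}(i), $Z_S$ is Lipschitz in them with constant $(B\ell_j)^{O(1)}$.

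Call an outcome of the blocks of a $0$-square $S$ \emph{good} if
$$|Z_S-\bar Z_S|\leq Cq\log B\,\sqrt{1+\bar Z_S}$$
for all tests. By (2) the right-hand side is at most $D=B^2\sqrt{pGw}$. Call an outcome in a $(j+1)$-square good if it is good in all its $j$-squares and $|Z_S-\bar Z_S|\leq D\ell_{j+1}^{3/5}$ for all tests. Good outcomes form closed sets. We claim that for every square there is a distribution on its good outcomes under which each block has its original law.

For a $0$-square take the blocks independent. Fixing one of them changes $Z_S$ by at most $q$. By Bernstein's inequality, (2) and (3), the assumption of \ref{lem:coupling} holds if the constant $C$ above is large enough.

For a $(j+1)$-square take its $R_j^2$ subsquares independent, with the distributions already constructed. For a given test, $Z_S-\bar Z_S$ is a sum of $O(R_j)$ independent terms bounded by $D\ell_j^{3/5}$. These terms have mean zero, because the laws of the blocks have been preserved. By Hoeffding's inequality, even if one term is fixed, the sum exceeds $\frac14D\ell_{j+1}^{3/5}$ in absolute value with probability at most $2\exp(-R_j^{1/5}/C)$. The family in (3) has $\exp(O((j+1)^2\log B))$ members. So \ref{lem:coupling} applies again, and the claim follows.

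By compactness there is an outcome which is good in all squares. If $|W|\leq G$, only $O(1)$ of the $0$-squares contribute, and we get \eqref{eq:round} with an absolute constant $C_1$. Let $\ell_jG\leq|W|<\ell_{j+1}G$. Since $R_j\leq B\ell_j^{1/15}$ and $pGw\geq B^{99}$, we have
$$|Z-\bar Z|=O\big(R_jD\ell_j^{3/5}\big)=O\big(B^3(pGw)^{1/2}\ell_j^{2/3}\big)\leq(p|W|w)^{2/3}.$$
So \eqref{eq:round} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Perform all passes with regular outcomes. Every blue pair has received a guard. Keep the blue tracks and the guards, and discard the other tracks. Each track has moved by at most $5$, and at $t=0$ a guard lies between two blue tracks. So a guard started as $\la t+m$ with $|m|\leq10$, and there are at most $21(N+1)$ guards. We check the conditions of \ref{def:system}.

Condition (T2) follows from \ref{lem:team} and the choice of the candidates.

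Let $x,y$ be tracks, not both red, with $s=\la_y-\la_x>0$. Then $s\geq1/2$. Apply \ref{lem:regular}(ii) with the largest $m$ for which $2C\gamma_m\leq s/2$. This gives
$$|(y-x)(t)-(y-x)(t')-s(t-t')|\leq\tfrac s2|t-t'|+O(\eta/s).$$
So $x$ and $y$ have the required order near $\pm\infty$. Their meetings lie in an interval of length $O(\eta/s^2)$, on which $|x-y|=O(\eta/s)$. Thus the inequality in (T1) holds with $\kappa=O(\eta)$.

Consider three tracks as in (T3), of span $s\geq1/2$. Choose $k$ with $B^{10}\gamma_k<s\leq B^{11}\gamma_k$. Then $0\leq k\leq k_*-8$. By \ref{lem:separation} with $c=8$, their diameter is always greater than $\rho_{k+9}=L\eta/(B^{10}\gamma_k)>L\eta/s$. For large $L$ this gives (T3), with room to spare.

It remains to make the meeting sets in (T1) finite. At a zero of $\delta$ the pair was bound in the very last pass, which added $\pm4\rho_{k_*}/\tau_{k_*}$ to $\delta'$. This exceeds all earlier contributions, so the members of a team meet finitely many times. If some other pair, not both red, coincides on an interval, then one of its tracks is red, and by (T3) no third track passes through these points. A small generic piecewise linear perturbation of the red track near this interval removes the coincidence. It preserves the other conditions, after doubling $\kappa$.

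We have obtained a track system. By \ref{prop:routing}, some extendable simple drawing of $K_n$ is blocked by $n+21(Mn+1)$ points, and $M$ does not depend on $n$.
\end{proof}

\end{document}
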